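\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm,dsfont}

\newcommand{\ah}{\bm{\vec{a}}}
\newcommand{\ch}{\bm{\vec{c}}}
\newcommand{\ind}{\mathds{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{A Short Proof of Convergence to\\ Forgiving Correlated Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang (2022) stated that every internal regret minimizer for normal-form games extends to a decentralized procedure whose play converges to the set of forgiving correlated equilibria of any finite game of perfect recall, with memory linear in the number of timesteps and of infosets.
We prove this with one telescoping sum and one conditional expectation.
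The proof needs only an \emph{external} regret minimizer, used as a black box, and dispenses with the time-selection learners on which other proofs rely.
Our procedure draws its actions differently from the original one, and we show by example that some change is necessary.
\end{abstract}

\section{Introduction}

An equilibrium concept is easier to believe in when players can find it by following simple rules, each looking only at her own payoffs.
For normal-form games such rules are classical.
Blackwell (1956) and Hannan (1957) supplied the tools for minimizing external regret, and Foster and Vohra (1997) and Hart and Mas-Colell (2000) showed that minimizing internal regret leads to correlated equilibria.
For extensive-form games, Zinkevich et al.\ (2008) split external regret into terms attached to single infosets, and Celli et al.\ (2020) gave dynamics for the extensive-form correlated equilibria of von Stengel and Forges (2008).

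Zhang (2022) introduced the stronger forgiving correlated equilibrium, whose recommendations remain worth following after a player has disobeyed.
The main theorem of that paper says that any internal regret minimizer can be extended to a decentralized procedure converging to these equilibria, with $O(TM)$ memory for $T$ timesteps and $M$ infosets.
The same concept arose independently in Morrill et al.\ (2021) and is also called behavioral correlated equilibrium.
Zhang and Sandholm (2024) compute one in polynomial time by a centralized method.

Two kinds of convergence proof are known.
Morrill et al.\ (2021) and Song et al.\ (2022) place at each infoset a special learner for time-selection regret, which carries a weight for every history of recommendations and requires its own analysis.
Zhang (2022) runs an ordinary internal regret minimizer for each such history.
That argument is shorter, but it has a gap: the payoff vector shown to a learner depends on the action it has just drawn, so its regret guarantee does not apply.
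Section~\ref{sec:example} shows that the procedure can in fact fail.

We prove the theorem with less machinery than either approach.
A telescoping sum reduces each incentive constraint to single infosets (Lemma~\ref{lem:telescope}).
The regret at an infoset is then a sum of ordinary external regrets plus a term of mean zero (Proposition~\ref{prop:regret}).
Neither time-selection regret nor internal regret enters the argument.
Our one other ingredient is a stationary distribution, which the standard internal regret minimizers already compute.

The ingredients have precedents.
The telescoping sum is a form of the decomposition of Zinkevich et al.\ (2008) and of the one-shot deviation principle in Zhang (2022), from which we also take the indexing of learners by signal histories.
Playing a stationary distribution of external regret learners is due to Blum and Mansour (2007); see also Gordon et al.\ (2008).
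Updating only a sampled learner appears in Ito (2020).
The closest procedures are those of Morrill et al.\ and Song et al., which also draw actions independently and weight histories by their probabilities.
Our observation is that updating only the realized history makes their special learners unnecessary and keeps Zhang's memory bound.

The proof is complete at the end of Section~\ref{sec:main} and uses nothing from the two later sections.
Section~\ref{sec:matching} treats regret matching with inertia, the particular rule named by Zhang (2022).

\section{Notation}

The game is finite and has perfect recall, and payoffs are rescaled to lie in $[0,1]$.
Chance moves are postponed to Section~\ref{sec:chance}.
There are $M$ infosets, and infoset $I$ has owner $P(I)$ and action set $A(I)$.
A pure profile $s\in\Sigma$ names an action $s(I)$ at every infoset, on or off the path of play.
The profile played at timestep $t$ is $s^t$, and $h^T(s)=\frac1T\sum_{t\le T}\ind(s^t=s)$.

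By perfect recall, on every path to $I$ its owner meets the same infosets $I_1,\dots,I_n$, the \emph{ancestors} of $I$, and takes the same actions there.
We say that these actions \emph{lead to} $I$.
The set $DES(I)$ consists of $I$ and all infosets that have $I$ as an ancestor.
The \emph{signal history} at $I$ is
\[
S(s,I)=\big(s(I_1),\dots,s(I_n),s(I)\big),
\]
and $S(I)$ is the set of its possible values.
Deleting the last entry gives a \emph{partial} signal history.
A \emph{deviation plan} $d$ for a player assigns an action $d(I,\ah)\in A(I)$ to each of her infosets $I$ and each $\ah\in S(I)$.

Suppose that $P(I)$ takes the actions leading to $I$ while the others follow $s$.
If play then visits $I$, we call $I$ \emph{reachable} under $s$ and denote her payoff by
\begin{itemize}
\item $v_I(s,b)$ if she plays $b$ at $I$ and follows $s$ afterwards;
\item $u(I,s)=v_I(s,s(I))$ if she follows $s$ from $I$ on;
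\item $u(I,d,s)$ if she plays $d(J,S(s,J))$ at each of her infosets $J$ from $I$ on.
\end{itemize}
All three are $0$ if $I$ is not reachable.
As in Zhang (2022), after timestep $t$ a player learns the vectors $v_I(s^t,\cdot)$ at her own infosets.
Note that $v_I(s,\cdot)$ \emph{does not depend on the entries of $s$ listed in $S(s,I)$}, since those moves are overridden.

The only probabilistic tool we use is the inequality of Azuma (1967).
If $|X_t|\le1$ and each $X_t$ has mean zero given the past, then $\Pr(|\sum_{t\le T}X_t|\ge\lambda)\le 2e^{-\lambda^2/2T}$.
By the Borel--Cantelli lemma,
\begin{equation}\label{eq:azuma}
\textstyle\sum_{t\le T}X_t=O(T^{2/3})\quad\text{almost surely.}
\end{equation}

A \emph{learner} on a finite set $A$ announces at step $n$ a distribution $q^n$ on $A$.
It then receives a vector $v^n\in[0,1]^A$, which may depend on $q^1,\dots,q^n$.
Its external and internal regrets after $N$ steps are
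\[
\rho(N)=\max_{b}\sum_{n\le N}\big(v^n(b)-q^n\cdot v^n\big)
\qquad\text{and}\qquad
\max_{a,b}\sum_{n\le N}q^n(a)\big(v^n(b)-v^n(a)\big).
\]
It is an external or internal \emph{regret minimizer} if the corresponding regret is almost surely at most $o(N)$, however the vectors are chosen.
Summing over $a$ shows that every internal regret minimizer is an external one.
Procedures that output random actions are included: let $q^n$ be the law of the next action, and draw that action privately once $v^n$ is fixed.
By \eqref{eq:azuma}, passing from actions to their laws changes the regret by $o(N)$.

\section{Correlating Signals}

A mediator draws a profile $s$ from a distribution $h$ and reveals $s(I)$ to $P(I)$ whenever play arrives at $I$.
Forgiveness means that obeying from $I$ on is optimal whatever signals the player has seen and whether or not she has obeyed them, provided that everyone else obeys.

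\begin{definition}[Zhang 2022]\label{def:fce}
For an infoset $I$, a history $\ah\in S(I)$ and a deviation plan $d$ of $P(I)$, let
\[
G_{I,\ah,d}(s)=\ind\big(S(s,I)=\ah\big)\,\big(u(I,d,s)-u(I,s)\big).
\]
A distribution $h$ on $\Sigma$ is a \emph{forgiving correlated equilibrium} if $\sum_s h(s)\,G_{I,\ah,d}(s)\le0$ for all $I,\ah,d$.
\end{definition}

The original definition includes an indicator that $I$ is reachable.
Our convention of zero payoffs at unreachable infosets absorbs it.

\section{From Global to Local Regrets}

A \emph{local rule} at $J$ is a map $f:S(J)\to A(J)$.
The gain from using it at $J$ and obeying afterwards is
\[
g_{J,f}(s)=v_J\big(s,f(S(s,J))\big)-u(J,s).
\]

\begin{lemma}\label{lem:telescope}
For all $I,\ah,d$ there are local rules $f_J$ such that $G_{I,\ah,d}=\sum_{J\in DES(I)}g_{J,f_J}$.
\end{lemma}

\begin{proof}
For $J\in DES(I)$, call $\ch\in S(J)$ \emph{active} if it begins with $\ah$ and if $d$, given the prefixes of $\ch$, takes the action leading to $J$ at every ancestor of $J$ in $DES(I)$.
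Let $f_J(\ch)$ be $d(J,\ch)$ if $\ch$ is active, and the last entry of $\ch$ otherwise.
Then $g_{J,f_J}(s)=0$ unless $J$ is reachable and $S(s,J)$ is active.

If $S(s,I)\ne\ah$ or $I$ is unreachable, both sides of the identity vanish at $s$.
Otherwise, let $J_1=I,J_2,\dots,J_m$ be the infosets at which $P(I)$ moves from $I$ on when she uses $d$ against $s$.
These are exactly the reachable $J\in DES(I)$ whose history is active.
Playing $d$ at $J_k$ takes her to $J_{k+1}$ if $k<m$, and is her last move if $k=m$.
Hence
\[
g_{J_k,f_{J_k}}(s)=
\begin{cases}
u(J_{k+1},s)-u(J_k,s), & k<m,\\
u(I,d,s)-u(J_m,s), & k=m,
\end{cases}
\]
and these terms add up to $u(I,d,s)-u(I,s)$.
\end{proof}

\section{Main Procedure}\label{sec:main}

By Lemma~\ref{lem:telescope}, one regret per infoset is all we need to control.

\begin{definition}
The \emph{local regret} at $I$ is $LR^T(I)=\max_f\frac1T\sum_{t\le T}g_{I,f}(s^t)$, where $f$ ranges over the local rules at $I$.
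It is nonnegative, since obeying is a local rule.
\end{definition}

\begin{prop}\label{prop:distance}
If $LR^T(I)\to0$ for every $I$, then the distance from $h^T$ to the set of forgiving correlated equilibria tends to $0$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:telescope}, $h^T$ violates no inequality of Definition~\ref{def:fce} by more than $\sum_J LR^T(J)$.
The largest violation is a continuous function of $h$.
It is therefore bounded away from $0$ on the compact set of distributions at distance at least $\epsilon$ from the equilibria, for each $\epsilon>0$.
\end{proof}

\subsection{Procedure}\label{sec:procedure}

Fix any external regret minimizer.
For each of her infosets $I$ and each $\ah\in S(I)$, a player runs a copy of it on $A(I)$.
Write $q_{I,\ah}$ for the current announcement of that copy.
At timestep $t$ she does the following.

\begin{enumerate}
\item Taking ancestors first, she chooses at each $I$ a distribution $\pi_I$ on $A(I)$ with
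\begin{equation}\label{eq:stationary}
\pi_I=\sum_{\ah\in S(I)}\pi(\ah)\,q_{I,\ah},
\qquad\text{where }\ \pi(\ah)=\pi_{I_1}(a_1)\cdots\pi_{I_n}(a_n)\,\pi_I(a_{n+1}).
\end{equation}
\item She draws the actions $s^t(I)\sim\pi_I$ independently.
\item At each $I$ she passes $v_I(s^t,\cdot)$ to the single copy indexed by $S(s^t,I)$.
\end{enumerate}

Step 1 is always possible.
The ancestors' distributions already give a probability $\pi(\ch)$ to each partial history $\ch$.
Equation~\eqref{eq:stationary} then says that $\pi_I$ is stationary for the finite Markov chain on $A(I)$ with rows
\begin{equation}\label{eq:chain}
Q_I(a,\cdot)=\sum_{\ch}\pi(\ch)\,q_{I,(\ch,a)} .
\end{equation}

\subsection{Proof of Convergence}

\begin{prop}\label{prop:regret}
If $P(I)$ follows the procedure, then $LR^T(I)\to0$ almost surely.
\end{prop}

\begin{proof}
Write $S^t=S(s^t,I)$ and $v^t=v_I(s^t,\cdot)$, and let $q^t$ be the announcement at timestep $t$ of the copy indexed by $S^t$.
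For every local rule $f$,
\[
\sum_{t\le T}g_{I,f}(s^t)
=\sum_{t\le T}\Big(v^t(f(S^t))-q^t\cdot v^t\Big)
+\sum_{t\le T}\Big(q^t\cdot v^t-v^t(s^t(I))\Big).
\]

Split the first sum according to the value $\ah$ of $S^t$.
The timesteps with $S^t=\ah$ are exactly the steps of one copy, and $f(\ah)$ is a fixed action.
So they contribute at most that copy's external regret after at most $T$ steps, which is $o(T)$.
There are finitely many copies.

For the second sum, condition on everything that precedes the draws of timestep $t$.
The vector $v^t$ does not involve the draws that make up $S^t$, so it is independent of $S^t$.
By \eqref{eq:stationary}, the mean of $q^t$ is $\pi_I$.
Given $v^t$, both $q^t\cdot v^t$ and $v^t(s^t(I))$ therefore have mean $\pi_I\cdot v^t$.
The second sum is $o(T)$ by \eqref{eq:azuma}.
\end{proof}

Propositions~\ref{prop:distance} and~\ref{prop:regret} give the main theorem.
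The next two subsections verify its claims about chance moves and cost.

\begin{theorem}\label{thm:main}
Take any finite game of perfect recall, with or without chance moves, and any external regret minimizer, in particular any internal one.
If every player follows the procedure, then $h^T$ converges almost surely to the set of forgiving correlated equilibria.
Each player uses only her own infosets, actions and payoff vectors.
Over $T$ timesteps she stores at most $TM$ copies of the minimizer and updates one copy per infoset per timestep.
Her remaining work is polynomial in $T$ and the size of the game.
\end{theorem}

If the minimizer's guarantee holds only in probability, the same proof gives convergence in probability, the notion used by Zhang (2022).
Indeed, $\rho$ moves by at most $1$ per step.
So for any $\delta>0$, $\max_{N\le T}\rho(N)$ is within $\delta T+1$ of its maximum over $O(1/\delta)$ fixed values of $N$, and is still at most $o(T)$ in probability.

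\subsection{Chance Nodes}\label{sec:chance}

With chance moves, $u$, $v$, $g$ and $G$ are averaged over the pure strategies of chance.
The rules $f_J$ in Lemma~\ref{lem:telescope} do not depend on that strategy, so the lemma survives averaging.
The two propositions then hold as written.
Players may also use the vectors for the realized chance strategy, drawn afresh at each timestep.
The proof of Proposition~\ref{prop:regret} then bounds the realized gains, and by \eqref{eq:azuma} their sum differs from that of the averaged gains by $o(T)$.

\subsection{Memory Usage and Running Time}

We may assume that the minimizer's first announcement is uniform, since inserting such a step adds at most $1$ to its regret.
Copies that have never been updated then need not be stored.
Each timestep adds at most one copy per infoset, and its history can be recorded as one action and a pointer to a prefix.
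Counting a copy as one unit, the memory is $O(TM)$.

Writing $\bar q$ for the uniform distribution, \eqref{eq:chain} equals $\bar q+\sum_{\ch}\pi(\ch)(q_{I,(\ch,a)}-\bar q)$, in which only the stored copies contribute.
Step 1 thus costs a sum of at most $T$ terms and a linear system in $|A(I)|$ unknowns at each infoset.

The proof also gives a rate.
If $\rho(N)\le C\sqrt N$, apply Cauchy--Schwarz to the first sum and Azuma's inequality to the second, which does not depend on $f$.
For each $T$, with probability at least $1-\delta$, every $I$ satisfies
\[
LR^T(I)\le C\sqrt{|S(I)|/T}+\sqrt{2\log(2M/\delta)/T}.
\]
As in earlier work, this bound is exponential in the depth of the game.
We do not address the question of Zhang and Sandholm (2024) whether a polynomial rate is possible.

\section{Regret Matching Variation}\label{sec:matching}

Zhang (2022) illustrates the theorem with the regret matching rule of Hart and Mas-Colell (2000), in which a player tends to repeat her last move.
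That rule is guaranteed to work when everyone uses it, or under restrictions on the opponents (Cahn 2004), so our definition of a minimizer does not cover it.
It can be handled by changing the game instead.

Let $\Gamma^*$ be the normal-form game with the same pure strategies, in which the payoff $U_i(s)$ of player $i$ is the average of $u(I,s)$ over her infosets $I$.

\begin{prop}\label{prop:auxiliary}
Every correlated equilibrium $h$ of $\Gamma^*$ is a forgiving correlated equilibrium of the original game.
\end{prop}

\begin{proof}
Fix an infoset $I$ of player $i$, a local rule $f$ at $I$, and a pure strategy $x$ of hers.
Obtain $x'$ from $x$ by changing the action at $I$ to $f(S(x,I))$.
In a profile $s$ with $s_i=x$, replace $x$ by $x'$.
This changes $u(J,s)$ by $g_{I,f}(s)$ if $J=I$, or if $J$ is an ancestor of $I$ from which $x$ takes all the actions leading to $I$.
For her other infosets $J$ it changes nothing.
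So $U_i$ changes by $c\,g_{I,f}(s)$, where $c>0$ depends only on $x$ and $I$.
The equilibrium constraint for switching from $x$ to $x'$ gives $\sum_{s:s_i=x}h(s)g_{I,f}(s)\le0$.
Sum over $x$ and apply Lemma~\ref{lem:telescope}.
\end{proof}

Hence any normal-form procedure that converges to correlated equilibria converges to forgiving ones when run on $\Gamma^*$.
We apply this to the Main Theorem of Hart and Mas-Colell (2000), which for payoffs in $[0,1]$ gives the following.
Suppose that each player $i$, having $m_i$ strategies and having played $x$ at timestep $t$, switches to each $y\ne x$ with probability $r^t(x,y)/(2m_i)$ and otherwise repeats $x$, where
\[
r^t(x,y)=\max\Big\{0,\ \frac1t\sum_{\tau\le t:\ s_i^\tau=x}\big(U_i(y,s^\tau_{-i})-U_i(s^\tau)\big)\Big\}.
\]
Then $h^T$ converges almost surely to the set of correlated equilibria.

Although $m_i$ may be exponentially large, each step is cheap: draw $y$ uniformly and adopt it with probability $r^t(x,y)/2$.
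To evaluate $r^t$, let $Succ(I,b)$ be the set of infosets whose last ancestor is $I$ and to which $b$ leads.
From her feedback the player computes the table
\[
z(I,b)=v_I(s,b)-\sum_{J\in Succ(I,b)}u(J,s).
\]
This is her payoff from plays in which $b$ at $I$ is her last move, so it depends only on $s_{-i}$.
Reading the same formula from the leaves upward expresses $U_i(y,s_{-i})$ as a linear function of $z$, for any $y$.
She therefore needs one running sum of tables for each strategy she has played, which is again $O(TM)$ vectors.

\section{Why the Procedure Must Change}\label{sec:example}

The procedure of Zhang (2022) keeps one copy of the minimizer for each infoset $I$ and \emph{partial} signal history.
The actions already drawn at the ancestors select a copy, which draws $s^t(I)$ and then receives $v_I(s^t,\cdot)$.
The draw at $I$ thus selects the copies used below $I$, and those determine $v_I(s^t,\cdot)$.
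We show that Proposition 5.2 of that paper fails for some minimizers.
The example makes no claim about the rule with inertia.

\begin{prop}
There are a game and an internal regret minimizer for which, with positive probability, the procedure of Zhang (2022) keeps $h^T$ bounded away from the forgiving correlated equilibria for all large $T$.
\end{prop}

\begin{proof}
Player 2 secretly picks a bit $y$ and always earns $0$.
Player 1 picks a door $a\in\{0,1\}$, then guesses $y$ at an infoset behind that door, and earns $1$ if she is right and $0$ otherwise.
There are six copies: one for player 2, one for the door, and four guessers.
Guesser $(b\mid a)$ acts behind door $b$ at the timesteps when door $a$ is drawn.

The minimizer begins by choosing one of three habits uniformly at random.
It may \emph{mix} uniformly, \emph{imitate} by playing a best action for the previous vector, or \emph{drift} by playing $\lfloor\sqrt n\rfloor\bmod 2$ at step $n$.
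If its internal regret after $n$ steps ever exceeds $Cn^{3/4}$, it switches permanently to a standard internal regret minimizer.
For every constant $C$ this is an internal regret minimizer.

With probability $3^{-6}$, player 2 drifts, the guessers $(1\mid0)$ and $(0\mid1)$ imitate, and the other three copies mix.
Condition on this, and suppose for now that switching is disabled.
The doors $a^t$ are then independent fair bits, so almost surely every copy has made at least $t/3$ steps by each large timestep $t$.
We bound the regrets at timestep $t$.
\begin{itemize}
\item Player 2 has no regret.
\item After its first step, an imitator errs only if $y$ has changed since its previous step. So it has $O(\sqrt t)$ errors and $O(\sqrt t)$ regret.
\item Guesser $(a\mid a)$ has regret $\frac12\big|\sum_{\tau\le t}\ind(a^\tau=a)(-1)^{y^\tau}\big|$. Since $\sum_{\tau\le t}(-1)^{y^\tau}=O(\sqrt t)$, this is $O(t^{2/3})$ by \eqref{eq:azuma}.
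\item The door copy has regret $\frac12\big|\sum_{\tau\le t}(v^\tau(1)-v^\tau(0))\big|$. The drawn door pays a fair bit $\xi^\tau$ independent of $a^\tau$, and the other door pays $1$ unless an imitator errs. Apart from those errors the summand is $(-1)^{a^\tau}(1-\xi^\tau)$, which has mean zero. So this regret is also $O(t^{2/3})$.
\end{itemize}
Thus each copy's regret after $n$ steps, divided by $n^{3/4}$, is almost surely bounded in $n$.
Choose $C$ so that all six ratios stay below $C$ with probability at least $\frac12$.
On that event, enabling the switch changes nothing.

Now let player 1 take door $1$ when told $0$, and obey afterwards.
Apart from the imitators' errors she gains $\ind(a^t=0)(1-\xi^t)$ at timestep $t$, which averages to $\frac14$.
So with probability at least $3^{-6}/2$, the violation of one inequality of Definition~\ref{def:fce} tends to $\frac14$.
\end{proof}

\section*{References}
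\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Azuma, K. (1967). Weighted sums of certain dependent random variables. \emph{T\^ohoku Mathematical Journal} 19.
\item Blackwell, D. (1956). An analog of the minimax theorem for vector payoffs. \emph{Pacific Journal of Mathematics} 6.
\item Blum, A. and Y. Mansour (2007). From external to internal regret. \emph{Journal of Machine Learning Research} 8.
\item Cahn, A. (2004). General procedures leading to correlated equilibria. \emph{International Journal of Game Theory} 33.
\item Celli, A., A. Marchesi, G. Farina and N. Gatti (2020). No-regret learning dynamics for extensive-form correlated equilibrium. \emph{NeurIPS}. arXiv:2004.00603.
\item Foster, D. and R. Vohra (1997). Calibrated learning and correlated equilibrium. \emph{Games and Economic Behavior} 21.
\item Gordon, G., A. Greenwald and C. Marks (2008). No-regret learning in convex games. \emph{ICML}.
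\item Hannan, J. (1957). Approximation to Bayes risk in repeated play. \emph{Contributions to the Theory of Games} III.
\item Hart, S. and A. Mas-Colell (2000). A simple adaptive procedure leading to correlated equilibrium. \emph{Econometrica} 68, 1127--1150.
\item Ito, S. (2020). A tight lower bound and efficient reduction for swap regret. \emph{NeurIPS}.
\item Morrill, D., R. D'Orazio, M. Lanctot, J. Wright, M. Bowling and A. Greenwald (2021). Efficient deviation types and learning for hindsight rationality in extensive-form games. \emph{ICML}. Corrected version: arXiv:2102.06973.
\item Song, Z., S. Mei and Y. Bai (2022). Sample-efficient learning of correlated equilibria in extensive-form games. arXiv:2205.07223.
\item von Stengel, B. and F. Forges (2008). Extensive-form correlated equilibrium: definition and computational complexity. \emph{Mathematics of Operations Research} 33, 1002--1022.
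\item Zhang, B. H. and T. Sandholm (2024). On the outcome equivalence of extensive-form and behavioral correlated equilibria. \emph{AAAI}. arXiv:2402.05245.
\item Zhang, H. (2022). A simple adaptive procedure converging to forgiving correlated equilibria. arXiv:2207.06548.
\item Zinkevich, M., M. Johanson, M. Bowling and C. Piccione (2008). Regret minimization in games with incomplete information. \emph{Advances in Neural Information Processing Systems} 20.
\end{list}

\end{document}
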